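\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\kb}{\overline{k}}
\newcommand{\krad}{k^{\mathrm{rad}}}
\newcommand{\lF}{l_{uR[F]}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[The $D$--module length of unit modules]{The $D$--module length of unit $R[F]$--modules over arbitrary regular rings}
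\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blickle proved that the length of a finitely generated unit $R[F]$--module equals its $D_R$--module length when $R$ is regular and essentially of finite type over an algebraically closed field. We compare the two lengths over any regular ring of characteristic $p$, without extending scalars; if $R$ is not $F$--finite, $D$--submodules are defined by Frobenius descent. The ratio of the lengths is bounded by an invariant of the largest perfect subfields of the residue fields of $R$. For every $F$--finite $R$ this bound is optimal, and we obtain a necessary and sufficient Galois theoretic condition for the lengths to agree. For $F$--finite rings in which all these subfields equal one algebraically closed ground field, we show that the $D_R$--module determines the unit module. An example on the affine line shows that finite generation cannot be dropped.
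\end{abstract}
\maketitle

\section{Introduction}
This article determines when the Frobenius structure of a unit module accounts for its full length as a $D$--module, and by how much it can fall short. Let $R$ be a regular Noetherian ring of characteristic $p>0$. A unit $R[F^e]$--module is an $R$--module $M$ with an isomorphism $F^{e*}M\to M$. Following \cite{Bli}, we speak of a unit $R[F]$--module if $e$ may be replaced by any of its multiples, and we write $\lF(M)$ for the length in this category. Lyubeznik \cite{Lyu} showed that $M$ is a module over the ring $D_R$ of differential operators.

If $R$ is $F$--finite, $l_D(M)$ denotes the length of this $D_R$--module. In that case the $D_R$--submodules are the submodules that descend along every power of Frobenius. For general $R$ we define $l_D(M)$ by means of the latter submodules (Definition \ref{def.div}). Some such convention is needed, because there are discrete valuation rings without differential operators of positive order \cite{MS}.

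Blickle \cite[Theorem 1.1]{Bli} proved that if $R$ is essentially of finite type over a perfect field, then $\lF(M)$ and $l_D(M)$ agree for finitely generated $M$ after extension of scalars to an algebraically closed field. He also gave an example, over the perfect closure of a rational function field, in which they differ before this extension. Katzman, Ma, Smirnov and Zhang \cite[Theorem 4.3 and Remark 4.4]{KMSZ} obtained equality for polynomial and power series rings over separably closed or finite fields, for the module $H^c_I(R)$ of a codimension $c$ quotient $R/I$ with an isolated non-$F$--rational point. Related computations for local cohomology are in \cite{Bit,HW}.

To state our result, let $c(K)=\bigcap_n K^{p^n}$ be the largest perfect subfield of a field $K$. For $\pp\in\Spec R$ with residue field $\kappa(\pp)$, put $k_\pp=c(\kappa(\pp))$. For a perfect field $k$, let $\rho(k)\le\infty$ be the supremum of the dimensions of the simple finitely generated unit $k[F]$--modules, and set
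\[
 \rho(R)=\sup_{\pp\in\Spec R}\rho(k_\pp).
\]
Let $\krad\subseteq\kb$ be the splitting field of all binomials $t^n-a$ with $a\in k$.

\begin{theorem}\label{thm.main}
Let $R$ be a regular Noetherian ring of characteristic $p$.
\begin{enumerate}
\item Every nonzero finitely generated unit $R[F]$--module $M$ satisfies
\[
 \lF(M)\le l_D(M)\le \rho(R)\,\lF(M).
\]
\item Suppose that $R$ is $F$--finite, or finitely generated over a regular local ring. Then $\rho(R)$ is the supremum of $l_D(M)$ over the simple finitely generated unit $R[F]$--modules $M$. In particular, the two lengths agree for all finitely generated $M$ if and only if $\rho(k_\pp)=1$ for all $\pp$.
\item A perfect field $k$ has $\rho(k)=1$ if and only if $\Gal(\kb/\krad)$ is a pro-$p$ group.
\end{enumerate}
\end{theorem}

The condition in (3) holds for algebraically closed fields and for finite fields, where $\krad=\kb$. It also holds for the perfect closure of $\FF_q((t))$, where $\krad$ contains the maximal tamely ramified extension.

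\begin{corollary}\label{cor.main}
Let $k$ be a perfect field such that $\Gal(\kb/\krad)$ is pro-$p$. Let $A$ be a Noetherian $k$--algebra such that $c(A/\mm)$ is algebraic over $k$ for all maximal ideals $\mm$. If $R$ is regular and essentially of finite type over $A$, then every $k_\pp$ is algebraic over $k$, and $\lF(M)=l_D(M)$ for every finitely generated unit $R[F]$--module $M$.
\end{corollary}

The case $A=k=\kb$ is Blickle's equality. The corollary also covers, for instance, $A=k[[x_1,\dots,x_n]]$, finite ground fields, and affinoid algebras over $k((t))$. Over an algebraically closed field we can describe much more than the length.

\begin{theorem}\label{thm.hom}
Let $R$ be an $F$--finite regular algebra over an algebraically closed field $k$, with $k_\pp=k$ for all $\pp$. Let $M$ and $N$ be finitely generated unit $R[F^e]$--modules, and let $q=p^e$.
\begin{enumerate}
\item The natural map $k\otimes_{\FF_q}\Hom_{R[F^e]}(M,N)\to\Hom_{D_R}(M,N)$ is an isomorphism of finite dimensional vector spaces.
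\item If $M\cong N$ as $D_R$--modules, then $M\cong N$ as $R[F^e]$--modules.
\item There are a finite dimensional $\FF_q$--algebra $\Lambda$ and a finite $\Lambda$--module $Y$ such that the lattice of $D_R$--submodules of $M$ is isomorphic to the lattice of $(k\otimes_{\FF_q}\Lambda)$--submodules of $k\otimes_{\FF_q}Y$. The unit $R[F^{er}]$--submodules correspond to the submodules defined over $\FF_{q^r}$.
\item Let $\FF_{q^{d_1}},\dots,\FF_{q^{d_s}}$ be the endomorphism fields of the composition factors of the unit $R[F^e]$--module $M$. Then
\[
 l_D(M)=\sum_i d_i\qquad\text{and}\qquad l_{uR[F^{er}]}(M)=\sum_i\gcd(r,d_i).
\]
\end{enumerate}
\end{theorem}

Two stronger statements suggest themselves, and we show that both are false. First, for the lengths to agree it is not enough that $R$ is an $F$--finite regular domain whose field of constants $k_{(0)}$ is algebraically closed. Second, finite generation cannot be omitted: over $k[x]$ there is a unit module which is simple, and has infinite $D$--module length, after every perfect extension of $k$.

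Section 2 fixes notation and lists the results we quote. In Section 3 we identify the $D$--submodules of a simple unit module with the subrepresentations of a semilinear Galois representation. This takes the place of the passage to a very large ground field in \cite{Bli}. Section 4 contains the proofs of the results above. It also answers, for algebras of finite type, the question in \cite[3.4.1]{Bli} whether Quillen's lemma holds in characteristic $p$. The examples are in Section 5.

\section{Unit modules and their submodules}
Throughout, $R$ is a regular Noetherian ring of characteristic $p$, and $q=p^e$. Let $M$ be a unit $R[F^e]$--module, with structure map $\vartheta_M\colon F^{e*}M\to M$ and $q$--linear action $F^e(m)=\vartheta_M(1\otimes m)$. For an $R$--submodule $N\subseteq M$ we put
\[
 N^{[n]}=R\,F^{en}(N).
\]
Frobenius is faithfully flat by Kunz's theorem, and $F^{e*}$ commutes with localization. We use the following consequences freely.
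\begin{itemize}
\item One has $N^{[1]}\cong F^{e*}N$ and $M/N^{[1]}\cong F^{e*}(M/N)$. The functor $F^{e*}$ preserves supports.
\item The operation $[1]$ commutes with sums, finite intersections and localization. One has $N\subseteq N'$ if and only if $N^{[1]}\subseteq N'^{[1]}$.
\item For every ideal $I$ one has $(0:_NI)^{[1]}=(0:_{N^{[1]}}I^{[q]})$, where $I^{[q]}$ is the usual Frobenius power.
\item Taking preimages under $M\to M_\qq$ commutes with $[1]$. (Apply $F^{e*}$ to $M\to M_\qq/W$.)
\end{itemize}

The module $M$ is finitely generated over $R[F^e]$ if and only if it has a \emph{root}, that is, a finitely generated $R$--submodule $L$ with $L\subseteq L^{[1]}$ and $M=\bigcup_nL^{[n]}$. Unit submodules and quotients of such a module are again finitely generated. For both facts see \cite[2.1]{Bli}. Over a field, finitely generated unit modules are finite dimensional.

\subsection{$F$--divided submodules}
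\begin{definition}\label{def.div}
A submodule $N\subseteq M$ is \emph{$F$--divided} if for each $n\ge0$ there is a submodule $N_n\subseteq M$ with $N=N_n^{[n]}$. We write $\Dd(M)$ for the set of $F$--divided submodules, and $l_D(M)$ for the supremum of the lengths of chains in $\Dd(M)$.
\end{definition}

Suppose that $R$ is $F$--finite. Then $D_R$ is the union of the rings $D^{(n)}_R=\End_{R^{p^n}}(R)$, and $D_R^{(en)}$ acts on $M\cong F^{en*}M$ through the first tensor factor. By Morita equivalence, the $D_R^{(en)}$--submodules of $M$ are exactly those of the form $N^{[n]}$. So in this case $\Dd(M)$ is the set of $D_R$--submodules. Moreover, $F^{e*}$ is an autoequivalence of the category of $D_R$--modules and $\vartheta_M$ is $D_R$--linear. This is Frobenius descent; see \cite[3.1 and 3.2]{Bli}.

For any $R$ the modules $N_n$ are unique, so that $N_n=N_{n+1}^{[1]}$ and $N_n\in\Dd(M)$. The set $\Dd(M)$ is closed under sums and finite intersections, hence is a modular lattice. It does not change if $e$ is replaced by a multiple. The operation $[1]$ is an automorphism of $\Dd(M)$, and the fixed points of $[r]$ are the unit $R[F^{er}]$--submodules. Thus \emph{the unit $R[F]$--submodules are the periodic points of $[1]$}, and $\lF(M)\le l_D(M)$.

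If $M'\subseteq M$ is a unit submodule, the intervals below and above $M'$ in $\Dd(M)$ are $\Dd(M')$ and $\Dd(M/M')$. Hence $l_D$, like $\lF$, is additive in short exact sequences of unit modules.

\begin{lemma}\label{lem.simple}
Let $M$ be a simple unit $R[F^e]$--module. Every localization $M_\qq$ is zero or simple. The module $M$ has a unique associated prime $\pp$, its support is $V(\pp)$, and $M\to M_\pp$ is injective.
\end{lemma}
\begin{proof}
A unit submodule of $M_\qq$ is the localization of its preimage in $M$, which is a unit submodule. This proves the first claim. If $\pp$ is associated to $M$, then $\bigcup_n(0:_M\pp^{[q^n]})$ is a nonzero unit submodule, so it is $M$. Therefore $\Supp M=V(\pp)$, which determines $\pp$. The kernel of $M\to M_\pp$ is a proper unit submodule, so it is zero.
\end{proof}

\subsection{Three known results}
The first goes back to Dieudonn\'e and Lang.

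\begin{proposition}[{\cite[Proposition 4.1.1]{Katz}}]\label{prop.lang}
A finite dimensional unit $K[F^e]$--module over a separably closed field $K$ has a basis of $F^e$--fixed vectors.
\end{proposition}

\begin{proposition}[{\cite[Proposition 1.11]{HS}, \cite[Proposition 4.4]{Lyu}}]\label{prop.hsl}
Let $R$ be regular local, $A$ an Artinian $R$--module, and $\Phi\colon A\to A$ a $q$--linear map. Then $\bigcup_n\ker\Phi^n=\ker\Phi^h$ for some $h$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 3.2]{Lyu}, \cite[Section 5]{BB}}]\label{thm.finite}
If $R$ is $F$--finite, or finitely generated over a regular local ring, then finitely generated unit $R[F^e]$--modules have finite length as unit $R[F^e]$--modules.
\end{theorem}

In the last two statements the case $e=1$ implies the general one, by passing to $\bigoplus_{i<e}F^{i*}A$ and $\bigoplus_{i<e}F^{i*}M$ respectively. The former module is Artinian because $F^*$ is exact and preserves the injective hull of the residue field. Proposition \ref{prop.hsl} is unaffected by completing $R$.

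\section{Frobenius descent and Galois representations}
We compute $\Dd(M)$ for simple $M$ in three steps: localization at the associated prime, passage to the socle, and Galois descent. For unit submodules on smooth varieties this is the familiar description of simple objects by their generic stalks; see \cite{EK}. Our task is to keep track of all $F$--divided submodules, over any regular ring.

\subsection{Quotients supported at the closed point}
The next proposition will show that nothing is lost by localizing. The descending chain $B_n$ in its proof is a standard device in the study of Frobenius actions on Artinian modules, as begun in \cite{HS}.

\begin{proposition}\label{prop.quot}
Let $(R,\mm)$ be regular local and $M$ a finitely generated unit $R[F^e]$--module. If $\Supp(M/N)=\{\mm\}$ for some $N\in\Dd(M)$, then $\Supp(M/M')=\{\mm\}$ for some unit $R[F^e]$--submodule $M'$.
\end{proposition}
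\begin{proof}
Let $L$ be a root of $M$. The injective hull $E=H^{\dim R}_\mm(R)$ of the residue field is a unit module, and $A=\Hom_R(L,E)$ is Artinian. For $a\in A$, the map $F^{en*}(a)$ may be viewed as a map $a^{[n]}\colon L^{[n]}\to E$, with kernel $(\ker a)^{[n]}$. Put $\Phi(a)=a^{[1]}|_L$. Then $\Phi$ is $q$--linear, $\Phi^n(a)=a^{[n]}|_L$, and
\begin{equation}\label{eq.ker}
 \ker\bigl(\Phi^n(a)\bigr)=L\cap(\ker a)^{[n]}.
\end{equation}
Choose $h$ as in Proposition \ref{prop.hsl}. Let $Z\subseteq A$ be the submodule of elements killed by $\Phi^h$, or equivalently by some power of $\Phi$.

Each $M/N_n$ has support $\{\mm\}$, so $L/(L\cap N_n)$ has finite length. Put
\[
 A_n=\{a\in A: a(L\cap N_n)=0\}.
\]
By \eqref{eq.ker} we have $\Phi(A_{n+1})\subseteq A_n$. Some power $I$ of $\mm$ kills $A_0$.

We claim that $A_n\not\subseteq Z$ for all large $n$. The module $L\cap N_n$ is the intersection of the kernels of finitely many elements of $A_n$. If $n\ge h$ and $A_n\subseteq Z$, then \eqref{eq.ker} gives $L\subseteq(L\cap N_n)^{[h]}\subseteq N_{n-h}$, and so $L^{[n-h]}\subseteq N$. This is false for large $n$, since the $L^{[j]}$ increase to $M$ and $N\ne M$.

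Now consider the submodules
\[
 B_n=\{a\in A: I\,\Phi^n(a)\subseteq Z\}\supseteq A_n.
\]
If $a\in B_{n+1}$ and $x\in I$, then $\Phi(x\Phi^n(a))=x^q\Phi^{n+1}(a)\in Z$, so $x\Phi^n(a)\in Z$. Thus the $B_n$ decrease, and they stabilize. By the claim, some $a\notin Z$ lies in every $B_n$. For $b=\Phi^h(a)$, all the elements $\Phi^n(b)$ are nonzero and are killed by $I^{[q^h]}$. The modules $\sum_{n\ge j}R\,\Phi^n(b)$ therefore stabilize, as $j$ grows, at a nonzero module $C$ of finite length with $C=R\,\Phi(C)$.

Let $b_1,\dots,b_s$ generate $C$. The $\Phi(b_i)$ generate $C$ as well. So $P=\bigcap_i\ker b_i$ is a proper submodule of $L$ of finite colength, and by \eqref{eq.ker}
\[
 P=\bigcap_i\ker\bigl(\Phi(b_i)\bigr)=L\cap P^{[1]}.
\]
Hence $M'=\bigcup_nP^{[n]}$ is a unit submodule. The quotient $M/M'$ is the direct limit of the nonzero finite length modules $L^{[n]}/P^{[n]}$, and the transition maps are injective because $L^{[n]}\cap P^{[n+1]}=P^{[n]}$.
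\end{proof}

\subsection{Passage to the socle}
The following is Kashiwara's equivalence for the closed point (compare \cite{Lyu,EK}), in a form that applies to $F$--divided submodules.

\begin{proposition}\label{prop.socle}
Let $(R,\mm,K)$ be regular local, and let $y$ be the product of a regular system of parameters. Let $M$ be a finitely generated unit $R[F^e]$--module supported at $\mm$. Then $V=(0:_M\mm)$, with the action $F^e_V=y^{q-1}F^e$, is a finite dimensional unit $K[F^e]$--module. The map $N\mapsto N\cap V$ is an isomorphism $\Dd(M)\to\Dd(V)$ compatible with the automorphisms $[1]$. Every finite dimensional unit $K[F^e]$--module arises in this way.
\end{proposition}
\begin{proof}
For a subspace $W\subseteq V$, write $W^{\langle n\rangle}$ for the span of $(F^e_V)^n(W)$, and keep $W^{[n]}$ for the operation in $M$. If $(w_i)$ is a basis of $W$, then $W^{[1]}$ is free over $R/\mm^{[q]}$ on the $F^e(w_i)$. The socle of $R/\mm^{[q]}$ is spanned by $y^{q-1}$, so the $F^e_V(w_i)$ form a basis of the socle of $W^{[1]}$. For any submodule $N\subseteq M$ we have $(0:_{N^{[1]}}\mm^{[q]})=(N\cap V)^{[1]}$. Taking socles and iterating gives
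\begin{equation}\label{eq.socle}
 N^{[n]}\cap V=(N\cap V)^{\langle n\rangle}.
\end{equation}
The case $N=M$ shows that $F^e_V$ takes a basis to a basis, so $V$ is unit. For a root $L$, the dimension of $L^{[n]}\cap V$ is finite and independent of $n$, so $\dim V<\infty$.

If $N\in\Dd(M)$, then \eqref{eq.socle} shows that $W=N\cap V$ lies in $\Dd(V)$, with $W_n=N_n\cap V$. We recover $N$ as
\[
 N=\bigcup_n(0:_N\mm^{[q^n]})=\bigcup_nW_n^{[n]}.
\]
Conversely, let $W\in\Dd(V)$. Since $W_n=W_{n+1}^{\langle1\rangle}\subseteq W_{n+1}^{[1]}$, the union $N=\bigcup_nW_n^{[n]}$ is increasing. It equals $(\bigcup_nW_{n+j}^{[n]})^{[j]}$ for every $j$, so it is $F$--divided, and $N\cap V=W$ by \eqref{eq.socle}.

Finally, let $V$ be any unit $K[F^e]$--module with finite basis $(v_i)$. The assignment $F^e_V(v_i)\mapsto y^{q-1}\otimes v_i$ is an isomorphism of $V$ onto the socle of $F_R^{e*}V$. The resulting unit module $\varinjlim_nF_R^{en*}V$ has root $V$, and its socle is $V$ with the given action.
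\end{proof}

\subsection{Unit modules over a field}\label{sec.field}
Let $K$ be a field with separable closure $K^s$. Put $G=\Gal(K^s/K)$ and $k=c(K)$. Since $k$ is perfect, $K^s$ contains an algebraic closure $\kb$ of $k$.

\begin{lemma}\label{lem.const}
One has $c(K^s)=\kb$ and $\kb^{\,G}=k$. In particular $G\to\Gal(\kb/k)$ is surjective.
\end{lemma}
\begin{proof}
Let $a\in c(K^s)$. Its conjugates are the $p^n$th powers of the conjugates of $a^{1/p^n}\in K^s$. So its minimal polynomial over $K$ has coefficients in $K^{p^n}$ for all $n$, and $a\in\kb$. The remaining inclusions hold because $\kb$ and $\kb\cap K$ are algebraic over $k$, hence perfect.
\end{proof}

Let $V$ be a finite dimensional unit $K[F^e]$--module, and let $T(V)$ be the $\FF_q$--space of $F^e$--fixed vectors in $K^s\otimes_KV$. Proposition \ref{prop.lang} gives $K^s\otimes_{\FF_q}T(V)=K^s\otimes_KV$. Put
\[
 S(V)=\kb\otimes_{\FF_q}T(V)\subseteq K^s\otimes_KV.
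\]
The group $G$ acts semilinearly on $S(V)$. The action of $F^e$ restricts to a $q$--linear bijection $\sigma$ of $S(V)$ commuting with $G$. By a \emph{subrepresentation} we mean a $G$--stable $\kb$--subspace. The next statement is a version, for arbitrary fields, of the classical relation between $F$--divided bundles and representations of the fundamental group \cite{Gie}.

\begin{proposition}\label{prop.field}
The map $W\mapsto(K^s\otimes_KW)\cap S(V)$ is an isomorphism from $\Dd(V)$ onto the lattice of subrepresentations of $S(V)$, and it carries $[1]$ to $\sigma$. The image of $W$ spans $K^s\otimes_KW$.
\end{proposition}
\begin{proof}
Use a basis of $T(V)$ as coordinates on $K^s\otimes V$. A $K^s$--subspace $U$ is the row space of a unique reduced row echelon matrix. The matrix of $U^{[1]}$ is obtained by raising all entries to the $q$th power. Hence $U$ is $F$--divided if and only if these entries lie in $c(K^s)=\kb$, that is, if and only if $U$ is spanned by $U\cap S(V)$.

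By Galois descent, the subspaces $W\subseteq V$ correspond to the $G$--stable subspaces $U=K^s\otimes W$, compatibly with $[1]$. If $U$ is $G$--stable and $F$--divided, each $U_n$ is $G$--stable by uniqueness. So $W$ is $F$--divided exactly when $U$ is.
\end{proof}

\subsection{Simple unit modules}
\begin{theorem}\label{thm.lattice}
Let $R$ be any regular ring of characteristic $p$, and let $M$ be a simple finitely generated unit $R[F^e]$--module with associated prime $\pp$. Let $V$ be the socle of $M_\pp$, viewed as a unit $\kappa(\pp)[F^e]$--module. Then $S(V)$ is semisimple, and $\Dd(M)$ is isomorphic to the lattice of subrepresentations of $S(V)$, with $[1]$ corresponding to $\sigma$. In particular, $l_D(M)$ is the length of $S(V)$, and it is finite.
\end{theorem}
\begin{proof}
Propositions \ref{prop.socle} and \ref{prop.field} identify $\Dd(M_\pp)$ with the lattice of subrepresentations of $S(V)$. The sum of the irreducible subrepresentations is nonzero and is fixed by $\sigma$. As $M_\pp$ is simple, this sum is $S(V)$. So $S(V)$ is semisimple, and every element of $\Dd(M_\pp)$ has a complement.

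The map $W\mapsto W\cap M$ from $\Dd(M_\pp)$ to $\Dd(M)$ is a right inverse of localization. It remains to show that $N=N_\pp\cap M$ for $N\in\Dd(M)$.

Suppose first that $N_\pp=M_\pp$ but $N\ne M$. Choose $\qq$ minimal in $\Supp(M/N)$. By Proposition \ref{prop.quot}, $M_\qq$ has a nonzero unit quotient supported at the closed point. By Lemma \ref{lem.simple}, this quotient is $M_\qq$ itself, and $\Supp M=V(\pp)$ forces $\qq=\pp$. This contradicts $N_\pp=M_\pp$.

For general $N$, let $C$ be a complement of $N_\pp$ in $\Dd(M_\pp)$, and put $C'=C\cap M$. The case just treated gives $N+C'=M$. Since $N_\pp\cap M$ contains $N$ and meets $C'$ trivially, it equals $N$.
\end{proof}

\section{Comparison of lengths}
\subsection{The bound and its optimality}
As in \cite[3.4]{Bli}, we let Frobenius act on a multiplicity space. Theorem \ref{thm.lattice} allows us to do this with no assumption on endomorphism rings.

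\begin{proof}[Proof of Theorem \ref{thm.main}(1)]
Only the upper bound remains, and we may assume that $\lF(M)$ is finite. By additivity we may then assume that $M$ is a simple unit $R[F]$--module. In the notation of Theorem \ref{thm.lattice}, let $k=k_\pp$ and $S=S(V)$. No proper nonzero subrepresentation of $S$ is fixed by a positive power of $\sigma$. We must show that $S$ has length at most $\rho(k)$.

Let $U\subseteq S$ be irreducible. The irreducible subrepresentations $\sigma^i(U)$ fall into finitely many isomorphism classes, so $\sigma^{i+r}(U)\cong\sigma^i(U)$ for some $i$ and some $r>0$. Conjugating by $\sigma^i$ gives an isomorphism $\sigma^r(U)\to U$. Its composite with $\sigma^r$ is a $G$--equivariant $q^r$--linear bijection $\tau\colon U\to U$.

Let $H=\Hom_{\kb}(U,S)^G$. This is a nonzero $k$--vector space. It is finite dimensional, because invariant vectors of a semilinear action that are independent over $\kb^{\,G}=k$ are independent over $\kb$. The map
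\[
 \psi(f)=\sigma^r\circ f\circ\tau^{-1}
\]
is a $q^r$--linear bijection of $H$, so $H$ is a unit $k[F^{er}]$--module. Choose a simple unit $k[F]$--submodule $H'\subseteq H$. Then $\dim_kH'\le\rho(k)$ and $\psi^s(H')=H'$ for some $s>0$. The subrepresentation $S'=\sum_{f\in H'}f(U)$ is nonzero and has length at most $\dim_kH'$. From $\sigma^{rs}(f(U))=\psi^s(f)(U)$ we get $\sigma^{rs}(S')=S'$. Hence $S'=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
Fix $\pp$, and put $K=\kappa(\pp)$ and $k=k_\pp$. Let $V_0$ be a unit $k[F^e]$--module of finite dimension $n$ which is simple as a unit $k[F]$--module. By part (1), it suffices to find a finitely generated $M$ with $\lF(M)=1$ and $l_D(M)=n$.

Let $V=K\otimes_kV_0$. Comparing dimensions gives $T(V)=T(V_0)$, so $S(V)=\kb\otimes_kV_0$. By Lemma \ref{lem.const} and Galois descent, its subrepresentations are the $\kb\otimes W_0$, where $W_0$ is any $k$--subspace of $V_0$. Thus $S(V)$ has length $n$, and only $0$ and $S(V)$ are periodic under $\sigma$. By Propositions \ref{prop.socle} and \ref{prop.field}, $V$ is the socle, and a root, of a simple unit $R_\pp[F^e]$--module $\widetilde M$.

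View $\widetilde M$ as a unit $R[F^e]$--module, and let $L$ be the $R$--span of a basis of $V$. There is $s\in R\setminus\pp$ with $sL\subseteq L^{[1]}$. Then
\[
 s^{-1}L\subseteq s^{-2}L^{[1]}\subseteq s^{-q}L^{[1]}=(s^{-1}L)^{[1]},
\]
so $s^{-1}L$ is a root of a nonzero unit $R[F^e]$--submodule of $\widetilde M$. By Theorem \ref{thm.finite}, this submodule contains a simple finitely generated unit $R[F^e]$--module $M$. Its associated prime is $\pp$, and $M_\pp=\widetilde M$. Theorem \ref{thm.lattice} gives $\lF(M)=1$ and $l_D(M)=n$.
\end{proof}

The hypothesis in (2) was used only to find a simple submodule. For an arbitrary regular ring, (2) applied to the rings $R_\pp$ shows that $\rho(R)$ is the best constant that works for all localizations of $R$.

\subsection{The fields with $\rho(k)=1$}\label{sec.rho}
\begin{proof}[Proof of Theorem \ref{thm.main}(3)]
We use the notation of \ref{sec.field} with $K=k$, and put $P=\Gal(\kb/\krad)$. Since $k$ is perfect, $\krad$ is generated by the group
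\[
 \Gamma=\{\alpha\in\kb^{\,\times}:\alpha^n\in k\text{ for some }n\text{ prime to }p\}.
\]
It contains the algebraic closure $\FF$ of $\FF_p$.

Suppose that $\rho(k)=1$, and let $k'/k$ be a finite Galois extension. With its own Frobenius, $V=k'$ is a unit $k[F]$--module. So for some $e$ it has a complete flag $(V_i)$ of $F^e$--stable subspaces. Let $v$ span $V_i/V_{i-1}$, with $F^e(v)=\lambda v$. Then $T(V_i/V_{i-1})=\FF_q\cdot\alpha v$, where $\alpha^{q-1}=\lambda^{-1}$, and $P$ acts trivially on this space. Since $T(V_i)/T(V_{i-1})$ embeds in it, $P$ acts on $T(V)$ through a finite $p$--group. But $T(V)$ contains the primitive idempotents of $\kb\otimes_kk'$, and these are permuted simply transitively through $\Gal(k'/k)$. So the image of $P$ in $\Gal(k'/k)$ is a $p$--group. As $k'$ was arbitrary, $P$ is pro-$p$.

Conversely, suppose that $P$ is pro-$p$, and let $V\ne0$ be a finite dimensional unit $k[F^e]$--module. We look for a line stable under a power of $F^e$. The group $G_1=\Gal(\kb/k\FF)$ acts $\FF$--linearly, through a finite quotient, on $\FF\otimes_{\FF_q}T(V)$. Its normal pro-$p$ subgroup $P$ has nonzero invariants, and $G_1/P$ is abelian. Hence there is a nonzero $u\in\FF\otimes_{\FF_q} T(V)$ on which $G_1$ acts by a continuous character $\chi\colon G_1/P\to\FF^\times$.

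The characters $g\mapsto g(\alpha)/\alpha$, for $\alpha\in\Gamma$, form a group that separates the points of $G_1/P$. By Pontryagin duality $\chi$ is one of them. For the corresponding $\alpha$, the vector $w=\alpha^{-1}u$ is $G_1$--invariant, so it lies in $k\FF\otimes_kV$. Write $w=\sum_i\zeta_i\otimes w_i$, with $w_i\in V$ and with $\zeta_i\in\FF$ linearly independent over $k$. For sufficiently divisible $r$, the map $F^{er}$ fixes $u$ and all $\zeta_i$, and $\lambda=\alpha^{1-q^r}$ lies in $k$. Then $F^{er}(w)=\lambda w$, so $F^{er}(w_i)=\lambda w_i$ for all $i$. A nonzero $w_i$ spans the required line.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
We first show that if $K'/K$ is a finitely generated field extension, then $c(K')$ is algebraic over $c(K)$. It is enough to treat three cases. For finite separable extensions use Lemma \ref{lem.const}. If $K'^{\,p}\subseteq K$, then $c(K')=c(K)$. If $K'=K(t)$, a nonzero element of $c(K')$ has no zeros or poles, so the perfect field $c(K')$ lies in $K$ and equals $c(K)$.

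Next let $\pp\subsetneq\qq$ be adjacent primes of $A$, and assume that $c(\kappa(\qq))$ is algebraic over $k$. By the Krull--Akizuki theorem, $(A/\pp)_\qq$ is dominated by a discrete valuation ring of $\kappa(\pp)$ whose residue field $K'$ is finite over $\kappa(\qq)$. Nonzero elements of $c(\kappa(\pp))$ have valuation zero. So $c(\kappa(\pp))$ embeds over $k$ into $c(K')$, and it is algebraic over $k$. Descending from the maximal ideals, we get this conclusion for all primes of $A$.

Each residue field of $R$ is finitely generated over a residue field of $A$, so every $k_\pp$ is algebraic over $k$. The condition in Theorem \ref{thm.main}(3) passes to algebraic extensions, because closed subgroups of pro-$p$ groups are pro-$p$. Hence $\rho(R)=1$.
\end{proof}

\subsection{Algebraically closed constants}
\begin{proof}[Proof of Theorem \ref{thm.hom}]
(1) Let $X$ be a finitely generated unit module that is $D_R$--simple. We claim that $\End_{D_R}(X)=k$. Let $\pp$ be the associated prime of $X$, let $V$ be the socle of $X_\pp$, and let $\varphi\in\End_{D_R}(X)$. The graph of $\varphi_\pp$ belongs to $\Dd(X_\pp\oplus X_\pp)$. By Propositions \ref{prop.socle} and \ref{prop.field}, the graph of the map induced on $\kappa(\pp)^s\otimes V$ is spanned by vectors in $S(V)\oplus S(V)$. So this map preserves the $k$--vector space $S(V)$, and it has an eigenvalue $\lambda\in k$. Then $\varphi-\lambda$ is not injective on $V$, hence not on $X$. Therefore $\varphi=\lambda$.

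By Theorems \ref{thm.finite} and \ref{thm.lattice}, $M$ and $N$ have finite $D_R$--length. By Theorem \ref{thm.main}, their $D_R$--composition factors are modules $X$ as above. Hence $\Hom_{D_R}(M,N)$ is finite dimensional over $k$. By Frobenius descent,
\[
 f\longmapsto f^{[1]}=\vartheta_N\circ F^{e*}(f)\circ\vartheta_M^{-1}
\]
is a $q$--linear bijection of this space. Its fixed points are the $R[F^e]$--linear maps, so Proposition \ref{prop.lang} proves (1).

(2) Let $B=\End_{R[F^e]}(M\oplus N)$, and let $\epsilon,\epsilon'\in B$ be the two projections. The $R[F^e]$--modules $M$ and $N$ are isomorphic if and only if $\epsilon B\cong\epsilon'B$ as right $B$--modules. By (1), the $D_R$--modules are isomorphic if and only if the same holds after tensoring with $k$. The Noether--Deuring theorem says that these conditions are equivalent.

(3) Let $\mathcal C$ be the category of unit $R[F^e]$--subquotients of the modules $M^{\oplus n}$. It is an $\FF_q$--linear abelian category with objects of finite length and finite dimensional $\Hom$ spaces. By a result of Gabber \cite[Proposition 2.14]{Del}, such a category, consisting of the subquotients of powers of one object, has a projective generator $Q$. Put $\Lambda=\End_{R[F^e]}(Q)$. Then $\Hom_{R[F^e]}(Q,-)$ is an equivalence from $\mathcal C$ to finite right $\Lambda$--modules, with inverse $-\otimes_\Lambda Q$. In particular $Q$ is flat over $\Lambda$.

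Let a subscript $k$ denote $k\otimes_{\FF_q}-$. By (1), $\Lambda_k=\End_{D_R}(Q)$. For a finite dimensional right $\Lambda_k$--module $Z$, consider the $D_R$--module
\[
 \Psi(Z)=Z\otimes_{\Lambda_k}Q .
\]
If $Y$ is a simple $\Lambda$--module with endomorphism field $\FF_{q^d}$, then $\Lambda$ acts on $Y$ through a matrix algebra over $\FF_{q^d}$. So $Y_k$ is the direct sum of $d$ pairwise nonisomorphic simple modules, which are permuted cyclically by $F^e\otimes\id$. Every simple $\Lambda_k$--module is such a summand. We deduce three properties of $\Psi$.

\emph{$\Psi$ is exact.} We have $\Tor_1^{\Lambda_k}(Y_k,Q)=\Tor_1^\Lambda(Y,Q)=0$. So $\Tor_1^{\Lambda_k}(Z,Q)$ vanishes for simple $Z$, and hence for all $Z$.

\emph{$\Psi$ is fully faithful.} The adjunction map $Z\to\Hom_{D_R}(Q,\Psi(Z))$ is bijective when $Z=Y_k$ for a finite $\Lambda$--module $Y$, by (1). Every $Z$ is the kernel of a map between such modules, since $\Hom_{\FF_q}(\Lambda,\FF_q)_k$ is an injective cogenerator. By left exactness the adjunction map is always bijective.

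\emph{$\Psi$ preserves simplicity.} If $Z$ is simple, then $\Psi(Z)$ is a $D_R$--summand of a simple object of $\mathcal C$, so it is semisimple by Theorem \ref{thm.lattice}. Its endomorphism ring is $k$, so it is simple.

Being exact and faithful, $\Psi$ embeds the lattice of submodules of $Z$ into that of $\Psi(Z)$. We prove surjectivity by induction on the length of $Z$. A nonzero submodule of $\Psi(Z)$ contains a simple one, which is isomorphic to $\Psi(Z_1)$ for some simple $Z_1$. By fullness its inclusion comes from an embedding $Z_1\to Z$, and we pass to $Z/Z_1$.

Now take $Y=\Hom_{R[F^e]}(Q,M)$. A submodule $Z$ of $Y_k=\Hom_{D_R}(Q,M)$ corresponds to $\sum_{f\in Z}f(Q)\subseteq M$. Since $f(Q)^{[1]}=f^{[1]}(Q)$, the automorphism $[1]$ corresponds to $F^e\otimes\id$. This proves (3).

(4) By additivity we may assume that $M$, and hence $Y$, is simple, with endomorphism field $\FF_{q^d}$. Then $\Dd(M)$ is the lattice of subsets of a set of $d$ elements, on which $[1]$ acts by a $d$--cycle. The $r$th power of this cycle has $\gcd(r,d)$ orbits.
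\end{proof}

\subsection{Quillen's lemma}
The large ground field in \cite{Bli} compensates for the lack of Quillen's lemma \cite{Qui} in characteristic $p$. We have not needed that lemma, but it does hold for algebras of finite type.

\begin{proposition}
Let $R$ be of finite type over a perfect field $k$, and let $N$ be any simple $D_R$--module. Then $\End_{D_R}(N)$ is algebraic over $k$.
\end{proposition}
\begin{proof}
An endomorphism $\varphi$ generates a subfield $K=k(\varphi)$ of the division ring $\End_{D_R}(N)$. Fix $0\ne v\in N$, and let $B$ be the quotient of the commutative ring $K\otimes_kR$ by the annihilator of $v$. Let $a\in K$. As $N=D_Rv$, we have $av\in D_R^{(n)}v$ for some $n$. So $a$ preserves the finitely generated $R$--module $D_R^{(n)}v$. By the Cayley--Hamilton theorem, the image of $a$ in $B$ is integral over $R$. Thus $B$ is a nonzero integral $R$--algebra. By the Nullstellensatz, its quotient by a maximal ideal is algebraic over $k$. The field $K$ embeds in this quotient.
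\end{proof}

\section{Examples}
\subsection{Lines through the origin}
Let $k$ be any perfect field with $\rho(k)>1$, and let $R=k[x,y]$. We show that the lengths already differ for a local cohomology module $H^1_{(h)}(R)=R_h/R$, where $h$ is a binary form.

By the first half of the proof of Theorem \ref{thm.main}(3), some finite Galois extension $k'=k(\alpha)$, of degree $n$, has length less than $n$ as a unit $k[F]$--module. Let $\alpha_1,\dots,\alpha_n$ be the conjugates of $\alpha$. Put $\ell_i=x-\alpha_iy$, $h=y\ell_1\cdots\ell_n$ and $\overline R=\kb[x,y]$. By Galois descent and partial fractions, $R_h/R$ has a unit quotient $X$ with
\[
 \kb\otimes_kX=\overline R_h\Big/\Bigl(\overline R_y+\sum_i\overline R_{\ell_i}\Bigr)
 =\bigoplus_i\overline R_{y\ell_i}\big/\bigl(\overline R_y+\overline R_{\ell_i}\bigr).
\]
This module is supported at the origin, and the classes of $1/(y\ell_i)$ form a basis of its socle. They are fixed by $(xy)^{p-1}F$, and the Galois group permutes them as it permutes the $\alpha_i$. So the socle of $X$ is the unit module $k'$. Proposition \ref{prop.socle} gives $\lF(X)<n=l_D(X)$. By additivity, $\lF(R_h/R)<l_D(R_h/R)$.

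\subsection{The constants at the generic point do not suffice}
We construct an $F$--finite discrete valuation ring $R$ for which $k_{(0)}$ is algebraically closed, but which has a simple finitely generated unit $R[F]$--module that is not $D_R$--simple.

Let $k$ be algebraically closed, and let $\kappa$ be the perfect closure of $k(t)$. Choose $\epsilon_i\in\{0,1\}$ so that $z=\sum_{i\ge0}\epsilon_ix^{p^i}$ is transcendental over $k(x)$. By Liouville's argument, one may take $\epsilon_i=1$ exactly when $i$ is a factorial. In $\kappa[[x]]$ put
\[
 y_n=t^{1/p^n}+\sum_{i\ge0}\epsilon_{n+i}x^{p^i},\qquad\text{so that}\qquad y_n=y_{n+1}^p+\epsilon_nx.
\]
Let $K=k(x,y_0,y_1,\dots)$ and $R=K\cap\kappa[[x]]$. This is a discrete valuation ring with uniformizer $x$ and residue field $\kappa$. We have $K=K^p(x)$, and comparing valuations gives $R=\bigoplus_{i<p}x^iR^p$. So $R$ is $F$--finite.

Now $c(K)\subseteq K\cap\kappa$. If this intersection were larger than $k$, the algebraically independent elements $t,x,z$ would all be algebraic over $K$, hence over $k(x,y_0)$. This is impossible, so $c(K)=k$. On the other hand $\rho(\kappa)>1$ by \cite[5.1]{Bli}. Theorem \ref{thm.main}(2) provides the desired module.

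\subsection{A simple unit module of infinite $D_R$--length}
\begin{theorem}
Let $k$ be perfect and $R=k[x]$. There is a unit $R[F^1]$--module $M$ with $\lF(M)=1$ and $l_D(M)=\infty$. Both equalities persist after extension of scalars to any perfect field containing $k$.
\end{theorem}
\begin{proof}
With $F(u)=u^p$, the ring $k[[x]]$ is a unit module over the twisted polynomial ring $\mathcal R=R[F^1]$, which is a domain. For each $n$, the coordinate maps of the decomposition
\begin{equation}\label{eq.dec}
 k[[x]]=\bigoplus_{0\le b<p^n}x^b\,k[[x^{p^n}]]
\end{equation}
are given by elements of $D_R^{(n)}$. For $m\ge1$, write $s=6^m$ and define
\[
 \Theta_m=F^{3s}+\sum_{j=1}^mx^{p^s(1+pj)}F^{3s+j}\in\mathcal R.
\]
This operator is additive, preserves $1+x\FF_p[[x]]$, and at least doubles $x$--adic orders. So the limits $u_m=\lim_n\Theta_m\cdots\Theta_n(1)$ exist. They have constant term $1$ and satisfy $u_m=\Theta_mu_{m+1}$. Let
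\[
 M=\bigcup_m\mathcal Ru_m\subseteq k[[x]].
\]
The union is increasing, and $u_m=\Theta_mu_{m+1}\in M^{[1]}$. Hence $M^{[1]}=M$, that is, $M$ is unit.

\textsc{Step 1.} \emph{Let $0\ne A\in\mathcal R$ and $v=Au_l$. For every large $m$ there is $a\ge0$ such that $D_Rv$ contains $F^{a+1}u_{m+1},\dots,F^{a+m}u_{m+1}$.}

Let $O_m\subseteq\mathcal R$ be the $k$--span of the $x^tF^i$ with $t<p^s$ and $i<s$. For such $t$ and $i$,
\[
 x^tF^i\,\Theta_m=x^tF^{3s+i}+\sum_{j=1}^mx^{t+p^{s+i}(1+pj)}F^{3s+i+j}.
\]
The exponents of $x$ here are less than $p^{2s}(m+1)\le p^{3s}$, and those of $F$ are less than $5s$. So $O_m\Theta_m$, $xO_m\Theta_m$ and $FO_m\Theta_m$ all lie in $O_{m+1}$. Since $1\in O_l$ and $A$ is a linear combination of words in $x$ and $F$, the nonzero operator $B=A\Theta_l\cdots\Theta_{m-1}$ lies in $O_m$ for all large $m$.

Let $\lambda x^tF^i$ be a nonzero term of $B$, and let $1\le j\le m$. The number $b=t+p^{s+i}(1+pj)$ is at least $p^s$, and it determines $(t,i,j)$. Therefore, in the decomposition \eqref{eq.dec} with $n=3s$, the coordinate of $v=B\Theta_mu_{m+1}$ at $x^b$ is $\lambda F^{3s+i+j}u_{m+1}$. This proves the claim, with $a=3s+i$. In particular $v\ne0$, so $A\mapsto Au_l$ is injective.

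\textsc{Step 2.} \emph{$M$ is a simple unit $R[F^e]$--module for every $e$.}

Let $N\ne0$ be a unit $R[F^e]$--submodule. It is $D_R$--stable. By Step 1, for all large $m\ge e$ it contains $F^nu_{m+1}$ for some $n$ in each residue class modulo $e$. Since $N=RF^e(N)$, faithful flatness shows that $w\in N$ if and only if $F^e(w)\in N$. Hence $N$ contains $F^nu_{m+1}$ for all $n\ge0$, and $N=M$.

\textsc{Step 3.} \emph{$M$ has infinite $D_R$--length.}

Let $a_m=3(6+\dots+6^{m-1})$, with $a_1=0$, and put
\[
 Q_m=\mathcal RF^{a_m}u_m=(\mathcal Ru_m)^{[a_m]}.
\]
These modules increase, and $Q_m$ is $D_R^{(a_m)}$--stable. So $Q=\bigcup_mQ_m$ is a $D_R$--submodule. It contains $u_1$ and $Q^{[1]}=\bigcup_m\mathcal RF^{a_m+1}u_m$. We have $u_1=\Theta_1\cdots\Theta_{m-1}u_m$, and the lowest term of this operator is $F^{a_m}$. By the injectivity in Step 1, $u_1\notin Q^{[1]}$. Thus
\[
 Q\supsetneq Q^{[1]}\supsetneq Q^{[2]}\supsetneq\cdots
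\]
is an infinite chain of $D_R$--submodules.

Finally, Step 1 identifies $M$ with the direct limit of copies of $\mathcal R$ under right multiplication by the $\Theta_m$. These operators are defined over $\FF_p$. So for a perfect field $K\supseteq k$, the module $K\otimes_kM$ is the one given by the same construction over $K$.
\end{proof}

\end{document}
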